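\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Int{\operatorname{Int}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\J{\mathcal{J}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\w{\wedge}

\title[Logarithmic transformations without twisting]{Logarithmic transformations without twisting and the number of type changing loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every logarithmic transformation on a symplectic torus in a generalized complex $4$-manifold can be performed so as to create any prescribed positive number of type changing loci and to leave the twisting $3$-form unchanged. Consequently, for stable structures with a fixed twisting on a closed $4$-manifold, the positive numbers of components that occur form a half-line whenever there are any, and a closed $4$-manifold with a twisted stable structure also has an untwisted one. Every half-line is realized. We also find closed $4$-manifolds with a $3$-form for which twisted generalized complex structures exist, but all of them, stable or not, have as many type changing loci as we please.
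\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{Hi} and Gualtieri \cite{Gu}, contains symplectic and complex geometry as extreme cases. A structure $\J$ is defined relative to a closed $3$-form $H$, its twisting, and is called untwisted if $H=0$. On a $4$-manifold it may be of symplectic type on a dense open set and of complex type on the rest, which is the type changing locus. We write $\kappa(\J)$ for the number of connected components of this locus. If the type changes in a nondegenerate way, then $\J$ is called stable \cite{CG3}, and the compact components are tori.

Cavalcanti and Gualtieri \cite{CG1, CG2} created a type changing torus by a logarithmic transformation of multiplicity $0$ on a symplectic torus. Goto and Hayano \cite[Theorem 3.1]{GH} extended this to all nontrivial logarithmic transformations: one obtains a structure with one more component and a new twisting. They also showed that after a transformation of multiplicity $0$ the number of components can be raised at will \cite[Theorem 4.7]{GH}. Torres and Yazinski \cite{TY} obtained twisted structures with any positive number of components on certain products $S^1\times Y^3$, and on symplectic $4$-manifolds containing a symplectic torus of square zero. There are restrictions as well. Stable structures on sphere bundles over surfaces of genus at least two have $\kappa=0$ by a theorem of Torres \cite{T}, and Cavalcanti and Wensink \cite{CW} have found almost complex $4$-manifolds with no stable structure.

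In this paper we determine how the number of components and the twisting can be prescribed together. We first put the theorem of Goto and Hayano in a sharp form. Any logarithmic transformation, trivial or not, on a symplectic torus of an $H$-twisted structure yields structures with exactly $n$ new components for every $n\geq1$, twisted by the \emph{same} $H$. In fact every change of $H$ supported in the glued piece can be prescribed, apart from one case which we show to be impossible (Theorem \ref{thm_log}). The piece $D^2\times T^2$ may also be replaced by $S^1\times M$ for any $3$-manifold $M$ with torus boundary (Theorem \ref{thm_M}).

We then remove the hypothesis on the origin of the manifold from \cite[Theorem 4.7]{GH}. If an $H$-twisted structure $\J$ has one compact nondegenerate component, of any self-intersection, then the same manifold has $H$-twisted structures with $\kappa=n$ for all $n\geq\kappa(\J)$ (Theorem \ref{thm_raise}). Moreover, a closed $4$-manifold with a twisted stable structure has an untwisted one, and the number of components can be kept if they all have square zero (Theorem \ref{thm_untwist}).

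It is natural to hope that the number can also be lowered, so that every $n\geq1$ occurs. For a fixed twisting we disprove this. For each $k\geq1$ there is a pair $(X,H)$ whose stable structures realize exactly the values $n\geq k$ (Theorem \ref{thm_sharp}). There are also pairs for which a large number of components is forced on all generalized complex structures, however degenerate (Theorem \ref{thm_all}). We do not know whether the locus can always be made connected when both $H$ and the homology class of the locus are free to change.

Section \ref{sec_gcs} recalls the description of stable structures by logarithmic forms and attaches two homology classes to each component. Section \ref{sec_log} contains the construction. Its main point is to use as type changing locus a knotted torus in $D^2\times T^2$ in place of the core. Section \ref{sec_numbers} treats the number of components.

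\section{Generalized complex structures and residues}\label{sec_gcs}

Homology has real coefficients, and angular coordinates take values in $\R/2\pi\Z$. The \emph{rank} of a homology class is the least dimension of a subspace which contains it and is spanned by integral classes. A compactly supported closed $3$-form $H$ on an oriented $4$-manifold is \emph{dual} to $h\in H_1$ if $\int H\w\xi=\langle\xi,h\rangle$ for all closed $1$-forms $\xi$.

An $H$-twisted generalized complex structure $\J$ on a $4$-manifold $X$ is determined by its canonical line bundle $K_\J\subset\w^\bullet T^*_\C X$; see \cite{Gu}. Our sign convention is that local sections satisfy $d\varphi+H\w\varphi=(V+\xi)\cdot\varphi$. For a real $2$-form $B$, the $B$-field transform $e^BK_\J$ is an $(H-dB)$-twisted structure with the same type changing locus. So $H$ can be changed freely in its cohomology class.

Suppose that $\J$ has even type. The projection to $0$-forms is a section of $K_\J^*$, whose zeros are the points of complex type. Elsewhere $K_\J$ is generated by $e^\sigma$, where $\sigma$ is a complex $2$-form with $d\sigma=-H$ and $\omega=\Im\sigma$ is symplectic. A component of the type changing locus is \emph{nondegenerate} if the section vanishes transversally along it, and $\J$ is \emph{stable} if the section is everywhere transverse to zero.

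Let $D\subset X$ be a surface cut out locally by submersions $z$ to $\C$, any two of which differ by a nowhere vanishing smooth factor. A \emph{logarithmic form} is a complex $2$-form on $X\setminus D$ which near $D$ can be written as
\[
\sigma=\frac{dz}{z}\w a+b
\]
with $a$ and $b$ smooth. Its \emph{residue} is the pullback of $a$ to $D$, which we write as $u+iv$. We use the following result of Cavalcanti and Gualtieri \cite[Section 3]{CG3}.

\smallskip
\emph{Stable $H$-twisted structures with type changing locus $D$ correspond to logarithmic forms $\sigma$ such that $d\sigma=-H$, the form $\Im\sigma$ is nondegenerate off $D$, and the smooth extension of $|z|^2(\Im\sigma)^2$ does not vanish on $D$. The canonical bundle is generated near $D$ by $ze^\sigma$.}
\smallskip

Along $D$ we have $|z|^2(\Im\sigma)^2=2\,d\Re z\w d\Im z\w u\w v$. Hence the residue of a stable structure is closed and $u\w v$ vanishes nowhere. A compact component is therefore a torus with angular coordinates in which $u$ and $v$ are constant. We orient $X$ by $\omega^2$ and $D$ by means of the coorientation given by $z$.

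For a compact component $D_j$ with a closed complex $1$-form $u+iv$, define classes $\gamma_j,h_j\in H_1(D_j)$ by
\[
\langle\xi,\gamma_j\rangle=2\pi\int_{D_j}u\w\xi,\qquad
\langle\xi,h_j\rangle=-2\pi\int_{D_j}v\w\xi .
\]
For the residue of a stable structure, $\gamma_j$ and $h_j$ form a basis of $H_1(D_j)$, and $\gamma_j$ spans the kernel of $[u]$. The next two lemmas are elementary forms of the residue calculus of \cite{CG3}; deformations of stable structures are studied there and in \cite{Go}.

\begin{lemma}\label{lem_res}
Let $\sigma$ define a stable $H$-twisted structure on a compact $4$-manifold $N$, with $\sigma=i\omega$ near $\partial N$. Then $H$ is dual to $\sum h_j\in H_1(N)$, and $\langle\xi,\sum\gamma_j\rangle=\int_{\partial N}\omega\w\xi$ for every closed $1$-form $\xi$ on $N$. In particular $\sum\gamma_j=0$ in $H_1(N)$ if $N$ is closed.
\end{lemma}

\begin{proof}
Stokes' theorem on the complement of a shrinking tube around $D$ gives
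\begin{equation}\label{eq_stokes}
\int_Nd\sigma\w\xi=\int_{\partial N}\sigma\w\xi-2\pi i\int_D(u+iv)\w\xi
\end{equation}
for any logarithmic form with $d\sigma$ smooth. Take real and imaginary parts.
\end{proof}

\begin{lemma}\label{lem_tau}
Let $X$ be closed and oriented, and let $D=\bigcup D_j$ be a closed surface with defining functions as above. Let $a_j$ be closed complex $1$-forms on $D_j$ whose classes satisfy $\sum\gamma_j=0$ in $H_1(X)$. Then there is a logarithmic form $\tau$ with residues $a_j$ such that $d\tau$ is smooth and real.
\end{lemma}

\begin{proof}
Patch the forms $dz/z$ by a partition of unity to get a form $\zeta$ near $D$ which differs from each of them by a smooth form. Pull the $a_j$ back to a closed form $a$ on a tubular neighborhood, and put $\tau_0=\chi\,\zeta\w a$, where $\chi$ is a cut-off function equal to $1$ near $D$. Then $d\tau_0$ is smooth. By \eqref{eq_stokes} and Poincar\'e duality, $\Im d\tau_0=d\beta$ for a smooth real form $\beta$. Put $\tau=\tau_0-i\beta$.
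\end{proof}

\begin{remark}\label{rem_perturb}
On a finite dimensional real vector space of such residues we can choose $\tau$ to depend linearly on the residue. If $\sigma$ defines a stable structure on a closed manifold, then so does $\sigma+\tau$ when the residue of $\tau$ is small. Thus every sufficiently small change of the classes $\gamma_j,h_j$ which preserves the relation $\sum\gamma_j=0$ is realized by a twisted stable structure with the same locus.
\end{remark}

\section{Logarithmic transformations with prescribed twisting}\label{sec_log}

Let $\J$ be an $H$-twisted generalized complex structure on a $4$-manifold $X$. As in \cite{GH}, a torus $T\subset X$ is \emph{symplectic} if $K_\J$ is generated near $T$ by $e^{i\omega}$ and $\omega|_T$ is an area form. Assume that $T$ has trivial normal bundle. By Weinstein's theorem \cite{W} it has a neighborhood $\nu T\cong D^2\times T^2$ on which
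\begin{equation}\label{eq_weinstein}
\omega=r\,dr\w d\theta+k\,dx\w dy,\qquad k\neq0 .
\end{equation}
For a compact $4$-manifold $N$ and a diffeomorphism $\psi:\partial N\to\partial\nu T$, put
\[
X_\psi=(X\setminus\Int\nu T)\cup_\psi N .
\]
Since $H$ vanishes near $\nu T$, it extends by zero to $X_\psi$. For $N=D^2\times T^2$ this operation is a \emph{logarithmic transformation}. It is \emph{trivial} if $\psi(\partial D^2\times\{*\})$ is homologous in $\partial\nu T$ to a meridian of $T$, up to sign. In that case $\psi$ extends over $N$ and we identify $X_\psi$ with $X$.

\begin{theorem}\label{thm_log}
Let $N=D^2\times T^2$, let $\psi$ be arbitrary, and let $n\geq1$. Then $X_\psi$ admits an $H$-twisted generalized complex structure which agrees with $\J$ outside $N$ and has exactly $n$ type changing components in $N$, all nondegenerate.

More generally, let $H'$ be a closed $3$-form with compact support in $\Int N$, dual to $h\in H_1(N)$. An $(H+H')$-twisted structure with these properties exists unless $n=1$, the transformation is trivial and $h$ has rank $2$. In that case it does not exist.
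\end{theorem}

\begin{theorem}\label{thm_M}
Let $M$ be a compact connected oriented $3$-manifold whose boundary is a torus, and let $N=S^1\times M$. Suppose that $\psi(S^1\times\{*\})$ is not homologous in $\partial\nu T$ to a meridian of $T$, up to sign. Then the first assertion of Theorem \ref{thm_log} holds for $X_\psi$ and every $n\geq1$.
\end{theorem}

We begin with the gluing procedure. A \emph{linear collar with $2$-form $\mu$} is a symplectic form
\[
d\rho\w\lambda+\mu
\]
on $I\times T^3$, where $\rho$ is the coordinate of the interval and $\lambda,\mu$ are constant forms on $T^3$ with $\lambda\w\mu\neq0$. The form remains symplectic if we let $\lambda$ depend on $\rho$, as long as $\lambda\w\mu\neq0$. The constant forms $\lambda$ for which $\lambda\w\mu$ has a given sign form a convex set. Hence two linear collars with the same $\mu$ and the same orientation can be joined within an arbitrarily thin collar.

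Let $N$ be a compact oriented $4$-manifold with $\partial N=T^3$, and let $\mu\neq0$ be a constant $2$-form on $\partial N$. A \emph{filling of $(N,\mu)$ of type $(n,h)$} is a twisted stable structure on $N$, inducing the given orientation, such that
\begin{itemize}
\item near $\partial N$ we have $\sigma=i\omega$, where $\omega$ is a linear collar with $2$-form $\mu$;
\item there are $n$ type changing components, and $\sum h_j=h$ in $H_1(N)$.
\end{itemize}
Define $\gamma(\mu)\in H_1(N)$ by $\langle\xi,\gamma(\mu)\rangle=\int_{\partial N}\mu\w\xi$. By Lemma \ref{lem_res}, a filling satisfies $\sum\gamma_j=\gamma(\mu)$, and its twisting is dual to $h$.

For $N=D^2\times T^2$ with coordinates $(z=re^{i\theta},x,y)$, we can write
\begin{equation}\label{eq_mu}
\mu=d\theta\w u+k\,dx\w dy
\end{equation}
with $u$ a constant $1$-form on $T^2$. Up to a nonzero factor, $\gamma(\mu)$ is the Poincar\'e dual of $u$ in $T^2$. The following lemma is essentially the construction of \cite{GH}, with the twisting recorded.

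\begin{lemma}\label{lem_core}
Let $N=D^2\times T^2$, with either orientation, and suppose that $\gamma(\mu)\neq0$. Then $(N,\mu)$ has a filling of type $(1,h)$ for every $h\notin\R\gamma(\mu)$.
\end{lemma}

\begin{proof}
For a constant $1$-form $v$ on $T^2$ with $u\w v\neq0$, put
\[
\sigma=\frac{dz}{z}\w(u+iv)+ik\,dx\w dy .
\]
This defines a stable structure, and $\Im\sigma=d\log r\w v+\mu$ is a linear collar. The orientation is correct when $v$ lies in one of the two open half-planes bounded by $\R u$. Multiply $\Re\sigma$ by a function equal to $1$ near the core and to $0$ near $\partial N$. We obtain fillings of type $(1,h)$ for all $h$ in an open half-plane bounded by $\R\gamma(\mu)$. The form $-\bar\sigma$ is logarithmic for the defining function $\bar z$. It has the same imaginary part and the opposite twisting, so it gives the other half-plane.
\end{proof}

If the locus of a filling is the core torus, then $h$ and $\gamma(\mu)$ are linearly independent. To reach $h=0$ we therefore need another torus. We find it with Thurston's symplectic form on the product of a circle and a fibered $3$-manifold \cite{Th}, which also underlies \cite{FS} and \cite{TY}. The additional term $f\nu\w d\phi$ in the next proof allows $\mu$ to have a nonzero period on $\partial M$.

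\begin{lemma}\label{lem_knot}
Let $M$ be as in Theorem \ref{thm_M}, with angular coordinates $(x,y)$ on $\partial M$. Let $t$ be the coordinate of $S^1$, give $N=S^1\times M$ either orientation, and let
\[
\mu=(c\,dt+f\,dy)\w dx,\qquad c\neq0 .
\]
Then there are a knot $K\subset\Int M$ homologous to the $y$-circle, meridional and longitudinal coordinates $(\phi,s)$ on $\partial\nu K$, and a symplectic form on $S^1\times(M\setminus\Int\nu K)$ with the following properties. It induces the given orientation, and near the two boundary components it is a linear collar with $2$-form $\mu$ and
\[
\mu_1=(c\,dt+f\,ds)\w d\phi
\]
respectively.
\end{lemma}

\begin{proof}
Fill $M$ with a solid torus whose meridian is the $x$-circle, and let $K_0$ be its core, framed by the $y$-circle. Every knot in a closed oriented $3$-manifold is a component of the binding of an open book; this holds even for transverse knots and compatible open books \cite{BEV}. Take such an open book for $K_0$. Plumbing a Hopf band along a boundary parallel arc with ends on $K_0$ adds a meridian of $K_0$ to the binding and changes the page framing of $K_0$ by $\pm1$, with the sign at our disposal. So we may assume that the page framing is the given one and that $K_0$ is not the whole binding. Plumbing along arcs that join distinct components other than $K_0$ merges them, and changes nothing near $K_0$. We arrive at an open book with binding $K_0\cup K$.

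Thus $M\setminus\Int\nu K$ is the mapping torus of a diffeomorphism $g$ of a connected surface $F$ with two boundary circles, and $g$ is the identity near $\partial F$. The fibration $\phi$ to the circle equals $x$ near $\partial M$ and is the meridional angle near $\partial\nu K$. The boundary circles of $F$ have coordinates $y$ and $s$, where we orient the $s$-circle so that the two are homologous.

Choose an area form on $F$ equal to $\pm d\rho\w dy$ and $\pm d\rho\w ds$ in collars of the boundary. By Moser's argument we may assume that $g$ preserves it. It then defines a closed $2$-form $\beta$ on the mapping torus. The closed $1$-forms on $F$ equal to $dy$ and $ds$ near the respective boundary circles form a nonempty convex set preserved by $g$. Interpolating in this set, we obtain a $1$-form $\nu$ on the mapping torus which is closed on each fiber and equals $dy$ and $ds$ near the boundary. In particular $d\nu\w d\phi=0$. Hence
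\[
\omega=(c\,dt+f\nu)\w d\phi+\beta
\]
is closed, and $\omega^2=2c\,dt\w d\phi\w\beta$ vanishes nowhere. Changing the sign of $\beta$ if necessary gives the required orientation.
\end{proof}

For Theorem \ref{thm_log} and Section \ref{sec_numbers} we need only the case where $M$ is a solid torus and the $y$-circle is its meridian. Then $K_0\cup K$ can be taken to be the Whitehead link.

\begin{proposition}\label{prop_fill}
Let $N=D^2\times T^2$, with either orientation, and suppose that $\gamma(\mu)$ has rank one. Then $(N,\mu)$ has a filling of type $(1,h)$ for every $h\in H_1(N)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_core} we may assume that $h\in\R\gamma(\mu)$. Choose the coordinates of $T^2$ so that $u=f\,dx$ in \eqref{eq_mu}, with $f\neq0$. Then $\R\gamma(\mu)$ is spanned by the $y$-circle of $T^2$. Take an integer $m$ with $c:=mf-k\neq0$, and introduce the coordinates $t=y$ and $\theta'=\theta-my$. They identify $N$ with $S^1\times M$, where $M$ is a solid torus whose meridian is the $\theta'$-circle, and
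\[
\mu=(c\,dt+f\,d\theta')\w dx .
\]
Apply Lemma \ref{lem_knot}, with $\theta'$ in the role of $y$. It remains to fill $N_1=S^1\times\nu K\cong D^2\times T^2$ with the boundary form $\mu_1$.

The knot $K$ is null-homologous in $M$. Hence $H_1(N_1)\to H_1(N)$ has image $\R\gamma(\mu)$ and kernel $\R[K]$. The class $\gamma(\mu_1)$ is a nonzero multiple of $f[S^1]-c[K]$, so it is not parallel to $[K]$. Therefore $h$ has a preimage $h_1\notin\R\gamma(\mu_1)$. Lemma \ref{lem_core} gives a filling of $(N_1,\mu_1)$ of type $(1,h_1)$, and we glue it in.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_log} and \ref{thm_M}]
After an isotopy, $\psi$ is linear. Near $\partial\nu T$ the form \eqref{eq_weinstein} is a linear collar with $\rho=r^2/2$. Its $2$-form pulls back to $\mu=\psi^*(k\,dx\w dy)$. This is a real multiple of an integral form, and its kernel is the direction of the meridian of $T$. Orient $N$ compatibly with this collar. A filling of $(N,\mu)$ of type $(n,h)$ can be joined to $\J$ inside $N$. A $B$-field transform supported in $\Int N$ then makes the twisting equal to $H+H'$, for any prescribed $H'$ dual to $h$. So it suffices to construct fillings.

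\emph{Step 1.} Let $N=S^1\times M$ be as in Theorem \ref{thm_M}. By hypothesis $i_{\partial_t}\mu\neq0$. In suitable coordinates on $\partial M$ we thus have $\mu=(c\,dt+f\,dy)\w dx$ with $c\neq0$ and $f/c\in\mathbb{Q}$. Apply Lemma \ref{lem_knot}. The class $\gamma(\mu_1)\in H_1(S^1\times\nu K)$ has rank one, so Proposition \ref{prop_fill} applies to $S^1\times\nu K$. We obtain fillings of $(N,\mu)$ of type $(1,h)$ for all $h\in\R[S^1]$, including $h=0$.

\emph{Step 2.} Let the logarithmic transformation be trivial, so that $N=\nu T$. Any primitive class of $T$ can serve as the circle factor in Step 1. This gives type $(1,h)$ for every $h$ of rank at most one. Every class in $H_1(T)$ is a sum of two such classes. Working in neighborhoods of $n$ parallel copies of $T$, we get type $(n,h)$ for all $n\geq2$ and all $h$.

\emph{Step 3.} For a nontrivial logarithmic transformation, $\gamma(\mu)$ has rank one, and Proposition \ref{prop_fill} gives type $(1,h)$ for all $h$. Here and in Step 1 we may keep the form \eqref{eq_weinstein} on a thin collar of $\partial N$. This collar contains $n-1$ disjoint parallel copies of $T$. Applying Step 2 with $h=0$ to each of them turns type $(1,h)$ into type $(n,h)$.

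This proves all the existence statements. Finally, suppose that the transformation is trivial and that there is just one component $D_1\subset N$, which is nondegenerate. Since $\gamma(\mu)=0$, Lemma \ref{lem_res} shows that $\gamma_1\neq0$ lies in the kernel of $H_1(D_1)\to H_1(N)$. The image of this map contains $h$, is spanned by integral classes, and has dimension at most one. So $h$ has rank at most one.
\end{proof}

\begin{corollary}\label{cor_products}
The following manifolds admit untwisted stable structures with $\kappa=n$ for every $n\geq1$:
\begin{enumerate}
\item $S^1\times Y$, for every closed connected oriented $3$-manifold $Y$;
\item the result of any logarithmic transformation, or of Fintushel--Stern knot surgery \cite{FS} with any knot, on a symplectic torus of square zero in a symplectic $4$-manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm_M} to $T^2\times\{*\}\subset T^2\times S^2$, with $M$ the complement of an open solid torus in $Y$. Knot surgery is the case of Theorem \ref{thm_M} where $M$ is a knot exterior and $\psi$ sends the longitude to the meridian of $T$. Logarithmic transformations are covered by Theorem \ref{thm_log}.
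\end{proof}

\section{The range of the number of type changing loci}\label{sec_numbers}

\subsection{Adding components and removing the twisting}

\begin{lemma}\label{lem_rim}
Let $D_1$ be a compact nondegenerate type changing component of an $H$-twisted structure $\J$, and let $U$ be a small tubular neighborhood of it. Let $h\in H_1(D_1)$ be zero, or of rank one and not parallel to $\gamma_1$. Then $\J$ can be changed on a compact subset of $U\setminus D_1$ so as to acquire exactly one new component, which is nondegenerate and null-homologous. The new twisting is $H+H'$, where $H'$ has compact support in $U$ and is dual to $h$. If $h=0$ we can take $H'=0$.
\end{lemma}

\begin{proof}
Choose a straight simple closed curve $\alpha\subset D_1$ along which $u\neq0$ and such that $h\in\R[\alpha]$. Near $\alpha$ there is a single defining function $z$. Together with the projection $p:U\to D_1$ it gives coordinates. On the torus $R=\{|z|=\delta,\ p\in\alpha\}$ we have
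\[
\Im\sigma|_R=d\theta\w u+O(\delta),
\]
which is an area form for small $\delta$. The torus $R$ is null-homologous, so its normal bundle is trivial, and $h$ is the image of a class of rank at most one in $H_1(R)$.

A $B$-field transform supported near $R$ removes $\Re\sigma$ on a neighborhood of $R$. Apply Theorem \ref{thm_log} to $R$ with the trivial transformation and $n=1$, and then undo the $B$-field transform. The new component lies in $\nu R$, so it is null-homologous in $U$.
\end{proof}

Repeated use of the lemma with $h=0$ gives the following.

\begin{theorem}\label{thm_raise}
Let $\J$ be an $H$-twisted generalized complex structure on a $4$-manifold $X$, with at least one compact nondegenerate type changing component. Then for every $n\geq\kappa(\J)$ there is an $H$-twisted structure $\J_n$ on $X$ with $\kappa(\J_n)=n$. It agrees with $\J$ outside any given neighborhood of that component, and its new components are nondegenerate and null-homologous.

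In particular, for $X$ closed and $H$ fixed, the set of positive values of $\kappa$ on stable $H$-twisted structures is either empty or of the form $\{k,k+1,k+2,\dots\}$.
\end{theorem}

\begin{theorem}\label{thm_untwist}
Let $\J$ be a twisted stable structure on a closed $4$-manifold $X$ with $\kappa(\J)=m\geq1$, and let $l$ be the number of its components with nonzero self-intersection. Then $X$ admits untwisted stable structures with $\kappa=n$ for every $n\geq m+l$.
\end{theorem}

\begin{proof}
The relation $\sum\gamma_j=0$ is defined over $\mathbb{Q}$. By Remark \ref{rem_perturb} we may therefore assume that all $\gamma_j$ and $h_j$ have rank one. If $D_j^2\neq0$, use Lemma \ref{lem_rim} with $h=-h_j$. This adds one component and cancels the contribution of $D_j$ to the twisting.

If $D_j^2=0$, we replace $D_j$ by another torus. There is a defining function $z=e^{\rho+i\theta}$ on a whole neighborhood of $D_j$. Use the translation invariant metric in the coordinates $(\rho,\theta,x,y)$. As $\rho\to-\infty$ we have, with all derivatives,
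\[
\omega=d\rho\w v+d\theta\w u+b_0+O(e^\rho),
\]
where $b_0=k\,dx\w dy+d\eta_0$ for a constant $k$ and a $1$-form $\eta_0$ on $D_j$. The error term is closed. Integrating it in $\rho$ from $-\infty$, we write it as $d\eta_1$ with $\eta_1=O(e^\rho)$. Take a cut-off function $\chi(\rho)$ equal to $0$ for $\rho\leq-2L$ and to $1$ for $\rho\geq-L$, with $|\chi'|\leq2/L$, and put
\[
\omega'=d\rho\w v+d\theta\w u+k\,dx\w dy+d\bigl(\chi(\eta_0+\eta_1)\bigr).
\]
Then $\omega'^2=2\,d\rho\w v\w d\theta\w u+O(1/L)$, so $\omega'$ is symplectic for large $L$. Replace $\sigma$ by $\chi\Re\sigma+i\omega'$ on $\{\rho\geq-3L\}$. At the boundary of $N=\{|z|\leq e^{-3L}\}$ this gives a linear collar with $\gamma(\mu)=\gamma_j$. By Proposition \ref{prop_fill} we can complete it with a filling of type $(1,0)$.

The result is a stable structure on $X$ with $m+l$ components, whose classes $h_j$ add up to zero. By Lemma \ref{lem_res} its twisting is exact, so a $B$-field transform makes it untwisted. Theorem \ref{thm_raise} gives the larger values of $n$.
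\end{proof}

\subsection{Symplectic tori of arbitrary self-intersection}

Symplectic tori can also be turned into type changing loci without any surgery, and then their normal bundles play no role.

\begin{proposition}\label{prop_tori}
Let $T_1,\dots,T_k$ be disjoint symplectic tori in a closed symplectic $4$-manifold $(X,\omega)$. There is a twisted stable structure with type changing locus $\bigcup T_j$ if and only if there are nonzero classes $\gamma_j\in H_1(T_j)$ with $\sum\gamma_j=0$ in $H_1(X)$.

More precisely, let $a_j=u_j+iv_j$ be closed $1$-forms on $T_j$ with $u_j\w v_j>0$ whose classes satisfy $\sum\gamma_j=0$. Then for small $\varepsilon>0$ there is such a structure with residues $\varepsilon a_j$.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem_res}. Any nonzero classes $\gamma_j$ come from constant forms $a_j$ with $u_j\w v_j>0$, so it suffices to prove the second statement. Identify a neighborhood of $T_j$ with a disk bundle in its symplectic normal bundle, regarded as a complex line bundle. Take local fiber coordinates $z=re^{i\theta}$ as defining functions. Let $\tau$ be given by Lemma \ref{lem_tau}, and put $\sigma=i\omega+\varepsilon\tau$. Then $d\sigma$ is smooth and real.

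In a chart near $T_j$ we have $\Im\tau=\eta+O(1)$, where $\eta=d\log r\w v_j+d\theta\w u_j$. Each term of $\eta$ has one normal and one tangential factor, while $\omega$ has no such terms along $T_j$. Hence $\omega\w\eta$ is bounded. Also $\eta^2=2r^{-2}\,(r\,dr\w d\theta)\w u_j\w v_j$. On a finite cover by such charts there are thus constants $c,C>0$ with
\[
\frac{(\Im\sigma)^2}{\omega^2}\geq1-C\varepsilon+\varepsilon^2\Bigl(\frac{2c}{r^2}-\frac Cr\Bigr)\geq\frac12+\frac{c\,\varepsilon^2}{r^2}
\]
for small $\varepsilon$. Away from the tori, $\Im\sigma$ is a small perturbation of $\omega$. So $\sigma$ defines a stable structure.
\end{proof}

\begin{corollary}
Suppose that a closed symplectic $4$-manifold $X$ contains a symplectic torus $T$ such that $T^2=0$ or the map $H_1(T)\to H_1(X)$ is zero. Then $X$ admits untwisted stable structures with $\kappa=n$ for every $n\geq0$.
\end{corollary}

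\begin{proof}
In the first case use Theorem \ref{thm_log}. In the second, Proposition \ref{prop_tori} gives a structure with locus $T$, whose twisting is exact by Lemma \ref{lem_res}. Then use Theorem \ref{thm_raise}.
\end{proof}

\subsection{Lower bounds}

We now show that the range $n\geq\kappa(\J)$ in Theorem \ref{thm_raise} cannot be enlarged in general.

\begin{theorem}\label{thm_sharp}
\begin{enumerate}
\item For every $k\geq1$ there is a closed $4$-manifold with a closed $3$-form $H$ which admits a stable $H$-twisted structure with $\kappa=n$ if and only if $n\geq k$.
\item For every $k\geq2$ there is a closed $4$-manifold $X$ with a class $A\in H_2(X)$ such that an untwisted stable structure with $\kappa=n$ and with type changing locus in the class $A$ exists if and only if $n\geq k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider any stable structure on a closed manifold $X$ whose locus $D$ has $n\geq1$ components. Let $E$ be the image of $H_1(D)\to H_1(X)$. By Lemma \ref{lem_res}, $E$ contains the dual of $H$, and the kernel contains the nonzero vector $(\gamma_j)_j$. If $H=0$, the kernel also contains the independent vector $(h_j)_j$. Hence
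\begin{equation}\label{eq_bound}
\dim E\leq2n-1,\qquad\text{and}\qquad\dim E\leq2n-2\ \text{ if }H=0 .
\end{equation}
If $n=0$, then $H$ is exact and $[D]=0$.

For $k=1$, apply Theorem \ref{thm_log} to a factor of $T^2\times T^2$, with the trivial transformation and $h$ of rank one. Now let $k\geq2$. Let $\Sigma$ be a closed surface of genus $k$, and give $X=\Sigma\times\Sigma$ a product symplectic form. Choose disjoint oriented simple closed curves $\alpha_1,\dots,\alpha_k\subset\Sigma$ whose only linear relation in homology is $\sum[\alpha_j]=0$. For (1), let $\beta_1,\dots,\beta_k$ be disjoint oriented simple closed curves with independent classes. For (2), put $\beta_j=\alpha_j$.

The tori $T_j=\alpha_j\times\beta_j$ are disjoint and Lagrangian. Some cohomology class is positive on all of them. In case (1) this is because their classes are independent. In case (2) we take an inner product on $H_1(\Sigma)$, viewed in $H^1(\Sigma)\otimes H^1(\Sigma)$. Represent the class by a form which restricts to an area form on each $T_j$. Adding a small multiple of it to the symplectic form makes the tori symplectic, as in \cite[Lemma 1.6]{G}.

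Let $(x,y)$ be product coordinates on $T_j$, and put $u_j=-dy$. Then $\gamma_j$ is a multiple of $[\alpha_j\times\{*\}]$ with a coefficient independent of $j$, so $\sum\gamma_j=0$. Proposition \ref{prop_tori} applies for all constant forms $v_j$ near $dx$ and gives structures with $\kappa=k$. Theorem \ref{thm_raise} gives all larger values with the same twisting and the same class of the locus. It remains to choose the $v_j$ so that smaller values are excluded.

(1) The images of the $H_1(T_j)$ span a subspace of $H_1(X)$ of dimension $2k-1$. As the $v_j$ vary, $\sum h_j$ covers an open subset of it. So we can arrange that $\sum h_j$ has rank $2k-1$. For the resulting $H$, \eqref{eq_bound} forces $n\geq k$.

(2) Take $v_j=dx$. Then $\sum h_j=0$, so the structure can be made untwisted. Let $A=\sum[T_j]$. The skew form $(\xi,\xi')\mapsto\langle\xi\w\xi',A\rangle$ on $H^1(X)=H^1(\Sigma)\oplus H^1(\Sigma)$ pairs the two summands by $\sum\xi(\alpha_j)\xi'(\alpha_j)$, so it has rank $2k-2$. For any locus in the class $A$ this rank is at most $\dim E$. Again \eqref{eq_bound} forces $n\geq k$.
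\end{proof}

A degenerate component may have large genus, so the preceding argument does not apply to all generalized complex structures. A positive definite intersection form excludes such components.

\begin{theorem}\label{thm_all}
For every $d\geq1$ there is a closed connected $4$-manifold $X$ with a closed $3$-form $H$ such that
\begin{enumerate}
\item $X$ admits stable $H$-twisted structures with $\kappa=n$ for every $n\geq2d+1$;
\item every $H$-twisted generalized complex structure on $X$ has $\kappa\geq2d$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The manifold.} There is a rational elliptic surface with a section and singular fibers $I_9,I_1,I_1,I_1$ \cite{Be}. Make a cyclic base change of degree $d$, branched at $I_9$ and at one $I_1$, and let $\pi:S\to\C P^1$ be the relatively minimal model. It is a simply connected projective surface with singular fibers $I_{9d}$, $I_d$ and $2d$ further fibers $I_1$. Its Euler characteristic is $12d$ and its signature is $-8d$. Let $W$ be the complement in $S$ of all singular fibers except one $I_1$. Then $W$ has $2d+1$ ends.

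The monodromy around $I_e$ is the $e$-th power of a Dehn twist. So the corresponding end is $(0,1)\times Y_e$, where $Y_e$ is a principal circle bundle over a torus with coordinates $(t,s)$. Its circles are the vanishing cycles, and $\pi=re^{is}$ with $r\in(0,1)$. It has a connection form $\vartheta$ such that $d\vartheta$ is a nonzero constant multiple of $dt\w ds$. We complete each end to the associated disk bundle by adding a torus $D_j$ at $r=0$, as in the boundary fibrations of Cavalcanti and Klaasse \cite{CK}. Call the resulting closed manifold $X$.

\emph{The structures.} The space $H^2(Y_e)$ is spanned by $\vartheta\w dt$ and $\vartheta\w ds$. Hence a K\"ahler form of $S$ can be written on each end as $\vartheta\w u+d\eta$, with $u$ constant. Here $\vartheta\w u$ is positive on the fibers of $\pi$, so $u\w ds\neq0$. Replace $\eta$ by $\chi(r)\eta$, where $0\leq\chi\leq1$, $\chi=0$ near $r=0$ and $\chi=1$ near $r=1$. The new form is still positive on the fibers. Add $\Lambda$ times the pullback of a positive area form on the punctured base which equals $d\log r\w ds$ on the ends. For large $\Lambda$ the sum $\omega$ is symplectic: Thurston's argument \cite{Th} applies on the compact region where $\chi$ varies, the form is K\"ahler where it was not cut off, and near $D_j$ it is the imaginary part of the closed logarithmic form
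\[
(d\log r+i\vartheta)\w(u+i\Lambda\,ds).
\]
Cutting off the real part of this form, we get a twisted stable structure on $X$ with $2d+1$ components.

All vanishing cycles of $S$ are null-homotopic in $X$, and they generate the fundamental group of a fiber. So $\pi_1(X)$ is the fundamental group of the punctured base, which is free of rank $2d$. In particular $\bigoplus H_1(D_j)\to H_1(X)$ is onto. By Remark \ref{rem_perturb} we may assume that the twisting $H$ is dual to a class of rank $2d$. Theorem \ref{thm_raise} now gives (1).

\emph{The intersection form.} The Euler characteristic of $X$ is $1$, so $b_2(X)=4d-1$. A neighborhood of $I_e$ has signature $1-e$, so $W$ has signature
\[
-8d+(12d-1)-(2d+1)=2d-2 .
\]
All monodromies are powers of right-handed twists, so the numbers $D_j^2$ are nonzero and have a common sign. The signature of $X$ is therefore $4d-1$ or $-3$. A generalized complex manifold is almost complex \cite{Gu}, and the sum of the Euler characteristic and the signature of a closed almost complex $4$-manifold is divisible by $4$. Hence the signature is $4d-1$, and $X$ is positive definite. The same congruence shows that the opposite orientation carries no almost complex structure.

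\emph{The lower bound.} Let $\J$ be any $H$-twisted structure on $X$. If its type were odd, it would be $1$ everywhere. Then $TX$ would be a sum of two oriented plane bundles, and both orientations would be almost complex. So $\J$ has even type and induces the positive definite orientation. It is not everywhere of complex type. Indeed, a compact complex surface with even $b_1$ is K\"ahler, whereas the cup product vanishes on $H^1(X)\neq0$.

By Bailey's local normal form \cite{Ba}, the type changing locus $Z$ is then locally a complex curve. By \cite[Theorem 1]{BCL}, on a neighborhood of $Z$ the structure $\J$ is a $B$-field transform of a holomorphic Poisson structure. Thus this neighborhood is a complex surface, and $Z$ is the support of an effective anticanonical divisor $\Delta$. As $X$ is positive definite, all intersection numbers of irreducible components of $Z$, including self-intersections, are nonnegative. For a connected component $C$ of $Z$ with its reduced structure, adjunction gives
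\[
2p_a(C)-2=-C\cdot(\Delta-C)\leq0 .
\]
Let $g$ be the total genus of the normalization of $C$. Then $b_1(C)=2g+\ell$ with $\ell\geq0$ and $g+\ell\leq p_a(C)\leq1$. So either $b_1(C)\leq1$, or $H_1(C)$ is carried by the image of a torus. Abelian subgroups of a free group are cyclic. In both cases, therefore, the image of $H_1(C)$ in $H_1(X)$ has dimension at most one.

Finally, $H$ is exact on $X\setminus Z$, so its dual lies in the image of $H_1(Z)$. This image is spanned by integral classes and has dimension at most $\kappa(\J)$. Since the dual of $H$ has rank $2d$, we get $\kappa(\J)\geq2d$.
\end{proof}

\begin{remark}
We have not decided whether the value $2d$ occurs in Theorem \ref{thm_all}. All our lower bounds depend on the twisting or on the homology class of the locus. They leave open whether a closed $4$-manifold with a stable structure with $\kappa\geq1$ always carries some stable structure with $\kappa=1$.
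\end{remark}

\end{document}
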